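\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\CIc}{\mathcal C^\infty_{\mathrm c}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\bop}{\mathrm b}
\newcommand{\ch}{{\mathrm c\hbar}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}
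\newcommand{\ff}{\mathrm{ff}}
\newcommand{\tface}{\mathrm{tf}}
\newcommand{\dface}{\mathrm{df}}
\newcommand{\sface}{\mathrm{sf}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\Hbsc}{H_{\mathrm{b,sc}}}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
\newcommand{\extcup}{\mathbin{\overline\cup}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Complex powers of semiclassical cone operators]{A short construction of complex powers of semiclassical cone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hintz's theorem on the Schwartz kernels of complex powers of fully elliptic semiclassical cone differential operators, under the original hypotheses and with smaller index sets. Apart from a symbolic parametrix, we need only conormal bounds for the resolvent. The expansions of the kernel of $A^w$ at the two side faces are read off from the identity $AA^w=A^{w+1}=A^wA$, and the expansion at the front face follows from these by an identity between polynomials. The proof uses no doubly semiclassical calculus, no triple spaces, and no composition or pushforward theorems for polyhomogeneous kernels.
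\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected manifold of dimension $n\geq3$ with connected boundary $Y=\{x=0\}$. Let $g$ be a metric on $X^\circ$ which near $Y$ equals
\[
  g=\dd x^2+x^2g_Y(x)
\]
for a smooth family of metrics $g_Y(x)$ on $Y$, and let $\Delta_g\geq0$ be the Friedrichs Laplacian. Hintz \cite{H} described the powers of $h^2\Delta_g+1$ uniformly as $h\to0$. The description takes place on a blow-up $X^2_\ch$ of $[0,1)_h\times X\times X$, which we recall, with the names of its faces, in \S\ref{SsKer}.

\begin{thm}[Rough version of Theorem~\ref{ThmL}]\label{ThmI}
For $w\in\C$ and $h\in(0,1)$, the Schwartz kernel of $(h^2\Delta_g+1)^w$ on $\CIc(X^\circ)$ is a sum $B_w+C_w$. Here $(\frac x{x+h})^{2w}B_w$ is a semiclassical cone pseudodifferential operator of order $2w$. The term $C_w$ is polyhomogeneous at $\lb,\ff,\rb$, smooth at $\tface$, and vanishes to infinite order at $\sface$ and $\dface$.
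\end{thm}

This is \cite[Theorem~1.1]{H}. The main theorem of that paper, \cite[Theorem~5.2]{H}, is the corresponding statement for fully elliptic operators $A$ of any order $m\geq1$, with no symmetry assumption. We prove it as Theorem~\ref{ThmP}. The applications to domains and to propagation estimates in \cite[\S6]{H} are not revisited.

The proof in \cite{H}, the only one known to us, follows Seeley \cite{Se} and first determines the full structure of the resolvent. It sets up a semiclassical cone calculus, with a triple space and a composition theorem, and corrects a parametrix one boundary face at a time. To treat large spectral parameters it then does the same in a second calculus, with two semiclassical parameters. The powers are obtained by a pushforward. For fixed $h$, resolvents and powers of cone operators had been studied by Loya \cite{L1,L2}, Gil \cite{G}, Gil--Loya \cite{GL}, Gil--Krainer--Mendoza \cite{GKM}, and Coriasco--Schrohe--Seiler \cite{CSS}.

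We never expand the resolvent at the cone point. The argument has three steps.
\begin{enumerate}
\item For $\tau\geq0$ put $t=(1+\tau)^{-1/m}$. In the variable $r=x/(th)$, the operator $A+\tau$ has the single small parameter $th$, and its coefficients are smooth in $(t,h)$ down to $t=0$ and $h=0$. A gluing argument bounds its inverse uniformly. Commuting with vector fields then shows that the inverse differs from a symbolic parametrix by a conormal function.
\item We integrate in $\tau$. The parametrix gives $B_w$ and the conormal function gives $C_w$. The identity $AA^w=A^{w+1}$ becomes a recursion for $C_w$, from which the Mellin transform extracts the expansion at $\lb$. The identity $A^wA=A^{w+1}$ does the same at $\rb$.
\item These expansions are expressed by saying that certain polynomials $b(x\pa_x)$ and $b'(x'\pa_{x'})$ improve the decay of $C_w$. The ideal generated by $b$ and $b'$ contains a polynomial in $x\pa_x+x'\pa_{x'}$, the radial vector field of $\ff$. This gives the expansion at $\ff$.
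\end{enumerate}

The spaces, the hypotheses and the statement are due to Hintz, but no result of \cite{H} is used. The individual tools are classical. The symbolic construction is Seeley's, in the rescaled spectral parameter used in \cite{G,L1}. Scaling and gluing to a model cone go back at least to Br\"uning--Seeley \cite{BS}; see \cite{H2} for normal operator estimates in the semiclassical cone setting. We change weights as in Combes--Thomas \cite{CT}, and we use Balakrishnan's formula \cite{B} for the powers. The Mellin transform argument is Kondrat'ev's \cite{K}, and testing for polyhomogeneity with radial vector fields is due to Melrose \cite{M1,M2}. What we have not found elsewhere is the use of the recursion in step (2) and of the ideal in step (3) in place of a calculus.

In \S\ref{SOp} we define the operators and the spaces of kernels. Step (1) is carried out in \S\ref{SR}, steps (2) and (3) in \S\ref{SP}, and the Laplacian is treated in \S\ref{SL}. Appendix~\ref{SB} states the standard facts (B1)--(B3) that we quote and proves two elementary lemmas. Theorem numbers in \cite{H} refer to the arXiv version.

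\section{Semiclassical cone differential operators}\label{SOp}

In \S\S\ref{SOp}--\ref{SP}, $X$ is a compact $n$-manifold with boundary $Y$, boundary defining function $x$, and collar $[0,2x_0)_x\times Y$. Kernels, transposes, $L^2_\bop$ and $\Hb^{s,\beta}=x^\beta\Hb^s$ refer to a fixed positive b-density which is $\frac{\dd x}x\dd y$ on the collar. Points of $X^2$ are written $(z,z')$, and primes refer to the second factor. We fix a finite spanning set of b-vector fields, consisting near $Y$ of $x\pa_x$ and vector fields on $Y$, and write $\pa_\bop^J$ for a product of $|J|$ of them. We also fix a finite atlas with coordinates $Z$, where $Z=(\log x,y)$ in the boundary charts.

\subsection{Full ellipticity}

The space $\mathrm{Diff}^m_{\mathrm c,\hbar}(X)$ consists of the families
\[
  A=A_h=\sum_{j=0}^m\Bigl(\frac hx\Bigr)^jA_j(h),\qquad A_j\in\CI\bigl([0,1)_h;\Diffb^j(X)\bigr).
\]
We always assume that freezing the coefficients of $A_m(h)$ at $x=0$ gives an operator independent of $h$. We write it as $I(x\pa_x)$, where $I(\nu)\in\mathrm{Diff}^m(Y)$, $\nu\in\C$, is the indicial family. Let $\bar A_j$ be $A_j(0)$ with its coefficients frozen at $x=0$, regarded as a dilation invariant operator on the cone $(0,\infty)_r\times Y$. Put
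\[
  a(h,z;\zeta,\kappa)=\sum_{j=0}^m\kappa^{m-j}\,{}^\bop\sigma_j(A_j(h))(z,\zeta),\qquad
  N_\tface(A)=\sum_{j=0}^mr^{-j}\bar A_j.
\]
The model operator $N_\tface(A)$ acts on the b-scattering Sobolev spaces $\Hbsc^{s,\alpha}$ of the cone. For $s\in\N_0$ their norm is $\sum_{|J|\leq s}\|r^{-\alpha}(1+r)^{\alpha+n/2-|J|}\pa_\bop^Ju\|_{L^2_\bop}$.

\begin{definition}\label{DefEll}
The operator $A$ is \emph{fully elliptic at weight $\alpha\in\R$} if:
\begin{enumerate}
\item $A_m(h)$ is b-elliptic for all $h$, and $a(0,z;\zeta,1)\neq0$ for all $(z,\zeta)\in{}^\bop T^*X$;
\item $I(\nu)$ is invertible for $\Re\nu=\alpha$;
\item $N_\tface(A)\colon\Hbsc^{s,\alpha}\to\Hbsc^{s-m,\alpha-m}$ is invertible for some $s$, and hence by (B1) for all $s$.
\end{enumerate}
\end{definition}

This is \cite[Definition~2.4]{H}, with its symbolic conditions collected in (1).

\subsection{Schwartz kernels}\label{SsKer}

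Let $X^2_\bop=[X^2;Y^2]$, with front face $\ff_\bop$ and lifted diagonal $\Delta_\bop$, and put
\[
  X^2_\ch=\bigl[[0,1)_h\times X_\bop^2;\ \{0\}\times\ff_\bop;\ \{0\}\times\Delta_\bop\bigr].
\]
The faces of $X^2_\bop$ lift to $\lb$, $\ff$ and $\rb$. The two blow-ups create $\tface$ and $\dface$, in this order, and $\{h=0\}$ lifts to $\sface$.

A kernel lies in $\Psi^k_\ch(X)$ if it vanishes to infinite order at $\lb,\rb,\sface$ and is $\rho_\dface^{-n}$ times a distribution conormal to the lifted diagonal, with a symbol of order $k$ that is smooth up to the boundary. Here $\rho_\dface$ is a defining function of $\dface$. We only need the following examples. Call $\varphi\in\CI(X^2_\bop)$ a \emph{chart cutoff} if $|\log(x/x')|$ is bounded on its support and $z,z'$ stay in a compact subset of one chart there. Let $\hat h=h/(x+h)$. Then $\Psi^k_\ch(X)$ contains
\begin{equation}\label{EqSmall}
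  \hat h^{-n}\varphi(z,z')\int e^{i(Z-Z')\cdot\xi/\hat h}\,p(\hat h,h,z;\xi)\,\dd\xi
\end{equation}
whenever $p$ is smooth in $\hat h\in[0,1]$, $h$ and $z$ with values in symbols of order $k$. Indeed, on $\supp\varphi$ the function $\hat h$ defines the lift of $\{h=0\}$ after the first blow-up. Thus $(Z-Z')/\hat h$ is a projective coordinate for the second blow-up, and it tends to infinity at $\sface$.

For index sets $\cE=(\cE_\lb,\cE_\ff,\cE_\rb,\cE_\tface)$, the space $\Psi_\ch^{-\infty,\cE}(X)$ consists of the polyhomogeneous functions on $X^2_\ch$ which have these index sets and vanish to infinite order at $\sface$ and $\dface$. Below, both spaces are restricted to $h\leq h_0$.

\section{The semiclassical resolvent}\label{SR}

In this section and the next we assume that $m\geq1$ and that
\begin{equation}\label{EqHyp}
  A+\tau\ \ (\tau\geq0)\quad\text{and}\quad(h/x)^mA_m+1\quad\text{are fully elliptic at weight }\alpha.
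\end{equation}
We use the variables
\[
  \kappa=\frac xh,\qquad\mu=\tau\kappa^m,\qquad t=(1+\tau)^{-1/m},\qquad r=\frac x{th},
\]
so that $\kappa=tr$ and $r^m=\kappa^m+\mu$. The operator to be inverted is
\begin{equation}\label{EqL}
  L_\tau:=\kappa^m(A+\tau)=\sum_{j=0}^m\kappa^{m-j}A_j(h)+\mu=\sum_{j=0}^m(tr)^{m-j}A_j(h)+(1-t^m)r^m.
\end{equation}
`Uniformly' will mean uniformly in $(t,h)\in(0,1]\times(0,h_0]$.

\subsection{The symbolic parametrix}

At $h=0$, the function $a+\mu$ does not vanish for $\kappa,\mu\geq0$ and $(\zeta,\kappa,\mu)\neq0$. By homogeneity, this is condition (1) for $A+\tau$ if $\kappa>0$, condition (1) for $(h/x)^mA_m+1$ if $\kappa=0<\mu$, and b-ellipticity if $\kappa=\mu=0$. By compactness there are $h_0,c>0$ with
\begin{equation}\label{EqEll}
  |a+\mu|\geq c(|\zeta|+\kappa+\mu^{1/m})^m,\qquad h\leq h_0,\quad\kappa,\mu\geq0.
\end{equation}

In a chart, let $S^k$ be the space of functions $q(h,z;\zeta,\kappa,\mu)$, smooth up to $h=0$ and $x=0$, which together with all their derivatives in $(h,z)$ satisfy
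\[
  |\pa_{\zeta,\kappa}^\gamma\pa_\mu^lq|\leq C_{\gamma l}(1+|\zeta|+\kappa+\mu^{1/m})^{k-|\gamma|-ml}.
\]
Here $\kappa,\mu\geq0$ are independent variables. We substitute $\kappa=x/h$ and $\mu=\tau\kappa^m$ when forming the kernel $\Op(q)=(2\pi)^{-n}\int e^{i(Z-Z')\cdot\zeta}q\,\dd\zeta$. A kernel is \emph{residual} if it arises by the same substitution from a function
\[
  \mathsf s(h,z,z';\kappa,\mu)\in\CI([0,h_0]\times X^2_\bop\times[0,\infty)^2)
\]
which is Schwartz in $(\kappa,\mu)$ and on whose support $|\log(x/x')|$ is bounded. Put $e=1+a+\mu$. Then $e^{-1}\in S^{-m}$ by \eqref{EqEll}, applied with $1+\mu$ in place of $\mu$.

\begin{lemma}\label{LemQ}
There is an operator $Q$ such that $S=\Id-L_\tau Q$ and $S'=\Id-QL_\tau$ are residual. Its kernel is a finite sum of terms $\varphi\Op(q)$, where $\varphi$ is a chart cutoff and
\begin{equation}\label{Eqq}
  q\sim\sum_{j\geq0}q_j,\qquad q_j=\sum_{l\geq0}p_{jl}\,e^{-l-1}\in S^{-m-j}.
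\end{equation}
The sum over $l$ is finite, and $p_{jl}$ is a polynomial in $(\zeta,\kappa)$ of degree at most $ml-j$ with coefficients smooth in $(h,z)$.
\end{lemma}

\begin{proof}
Before the substitution, $\pa_{Z_i}$ acts as $\nabla_i=\pa_{Z_i}+(\pa_{Z_i}\log x)(\kappa\pa_\kappa+m\mu\pa_\mu)$, which preserves $S^k$. If $\ell$ is the full symbol of $L_\tau$, then $L_\tau\Op(q)=\Op(\ell\#q)$ with $\ell\#q=\sum_\gamma\pa_\zeta^\gamma\ell\,(-i\nabla)^\gamma q/\gamma!$. Define
\[
  q_0=e^{-1},\qquad q_{j+1}=-e^{-1}(\ell\#q_j-eq_j).
\]
The coefficients $\ell-e$ and $\pa_\zeta^\gamma\ell$, $\gamma\neq0$, are polynomials in $(\zeta,\kappa)$ of degree at most $m-1$. Since $\mu=e-1-a$, each $\nabla_ie$ is such a polynomial of degree at most $m$ plus a multiple of $e$ by a smooth function of $z$. Hence $q_j$ has the stated form, by induction. Moreover $\ell\#\sum_{j<N}q_j=1-eq_N$, so an asymptotic sum $q$ satisfies $\ell\#q-1\in S^{-\infty}$.

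Take a partition of unity $\phi_i$ subordinate to the atlas, functions $\tilde\phi_i$ supported in the charts and equal to $1$ near $\supp\phi_i$, and $\psi\in\CIc(\R)$ equal to $1$ near $0$. Let $Q$ be the sum of the local operators with kernels cut off by $\tilde\phi_i(z)\psi(\log(x/x'))\phi_i(z')$. Terms of $L_\tau Q$ in which a derivative falls on a cutoff are supported in $|Z-Z'|\geq c>0$, so they are residual by integration by parts in $\zeta$. Thus $S$ is residual.

The transpose $L_\tau^T$ has the form \eqref{EqL} and satisfies \eqref{EqEll}. Transposing its right parametrix gives $Q'$ with $S''=\Id-Q'L_\tau$ residual. Then
\[
  Q-Q'=S''Q-Q'S,\qquad S'=S''-(Q-Q')L_\tau,
\]
so it remains to see that $Q'S$ and $S''Q$ are residual. Consider kernels given by amplitudes in $S^k$ which depend smoothly on $(z,z')\in X^2_\bop$ and are supported like chart cutoffs. Since $\kappa'=\kappa x'/x$, this class and the residual class are invariant under transposition. So it suffices to compose such a kernel with a residual kernel on its right. Write the intermediate point as $Z''=Z-U$. The composition is $\iint e^{iU\cdot\zeta}f\,\dd U\,\dd\zeta$, where $f$ is smooth in $(h,z,z',U)$, compactly supported in $U$, polynomially bounded in $\zeta$ of a fixed order, and Schwartz in $(\kappa,\mu)$. Integration by parts in $U$ shows that it is residual.
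\end{proof}

\subsection{Uniform invertibility}

For $s\in\N_0$ and $k\in\R$, we equip $\Hb^{s,\alpha}$ with the norms
\[
  \|u\|_{s,k}=\sum_{|J|\leq s}\|r^{-\alpha}(1+r)^{k+s-|J|}\pa_\bop^Ju\|_{L^2_\bop},
\]
which depend on $th$. By \eqref{EqL}, $L_\tau$ is uniformly bounded from $\|\cdot\|_{m,k}$ to $\|\cdot\|_{0,k}$. Since $\kappa+\mu^{1/m}$ is comparable to $r$, the operators $(1+r)^{m-|J|}\pa_\bop^JQ$, $|J|\leq m$, and $Qr^m$ have amplitudes which are uniformly bounded in the standard class $S^0_{1,0}$. This persists after conjugation by powers of $r$ and $1+r$. By (B2), uniformly,
\begin{equation}\label{EqQ}
  \|Qf\|_{m,k}\leq C_k\|f\|_{0,k},\qquad\|Qr^mf\|_{\Hb^{s,\beta}}\leq C_{s,\beta}\|f\|_{\Hb^{s,\beta}}.
\end{equation}

\begin{prop}\label{PropInv}
If $h_0$ is small enough, then $L_\tau\colon\Hb^{s,\alpha}\to\Hb^{s-m,\alpha}$ is invertible for all $s$, and for each $k\in\R$ we have $\|L_\tau^{-1}f\|_{m,k}\leq C_k\|f\|_{0,k}$ uniformly.
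\end{prop}

\begin{proof}
Let $k_0=\alpha-m+n/2$. On the cone, $\|u\|_{m,k_0}$ is the norm of $u$ in $\Hbsc^{m,\alpha}$, and $\|r^mf\|_{0,k_0}$ is the norm of $f$ in $\Hbsc^{0,\alpha-m}$. Consider
\[
  N_t=\sum_j(tr)^{m-j}\bar A_j+(1-t^m)r^m,\qquad t\in[0,1].
\]
For $t>0$, a dilation turns $N_t$ into $r^mN_\tface(A+\tau)$, while $N_0=r^mN_\tface((h/x)^mA_m+1)$. By \eqref{EqHyp}, each $N_t$ is invertible from $\|\cdot\|_{m,k_0}$ to $\|\cdot\|_{0,k_0}$. The family is norm continuous, so $N_t^{-1}$ is uniformly bounded.

Identify the collar with part of the cone by $r=x/(th)$. Choose cutoffs $\phi_i,\psi_i\colon X\to[0,1]$ with $\phi_1+\phi_2=1$, $\psi_i=1$ near $\supp\phi_i$, $\supp\psi_1\subset\{x<\delta\}$ and $\supp\psi_2\subset X^\circ$. Put $G_1=N_t^{-1}$, $G_2=Q$ and $G=\sum_i\psi_iG_i\phi_i$. Then
\begin{align*}
  L_\tau G-\Id&=\sum_i[L_\tau,\psi_i]G_i\phi_i+\psi_1(L_\tau-N_t)G_1\phi_1-\psi_2S\phi_2,\\
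  GL_\tau-\Id&=\sum_i\psi_iG_i[\phi_i,L_\tau]+\psi_1G_1(L_\tau-N_t)\phi_1-\psi_2S'\phi_2.
\end{align*}
We estimate these in $\|\cdot\|_{0,k_0}$ and $\|\cdot\|_{m,k_0}$, respectively. On $\supp\psi_2$, and wherever a cutoff is not locally constant, $r\geq c_\delta/h$. Each derivative falling on a cutoff gains a factor $(1+r)^{-1}$. So the commutators and the last terms have norm $O_\delta(h)$, and multiplication by a cutoff has norm at most $1+O_\delta(h)$. On $x<\delta$, the coefficients of $A_j(h)-\bar A_j$ are $O(\delta+h)$. Both errors therefore have norm at most $C\delta+C_\delta h$. Choosing first $\delta$ and then $h_0$ small proves the claim for $s=m$ and $k=k_0$. Other values of $s$ follow from (B1).

For general $k$, let $\varpi=(1+\eps r)^{k-k_0}$. For $|J|\geq1$ we have $\varpi\,\pa_\bop^J\varpi^{-1}=O_k(\eps r)$. Thus $\varpi L_\tau\varpi^{-1}-L_\tau$ is a sum of terms $O_k(\eps)r^{m-j+1}\pa_\bop^J$ with $|J|\leq j-1$, and its norm from $\|\cdot\|_{m,k_0}$ to $\|\cdot\|_{0,k_0}$ is $O_k(\eps)$. Fix $\eps$ so small that $\varpi L_\tau\varpi^{-1}$ has a uniformly bounded inverse. Since $\|\varpi u\|_{s,k_0}$ is uniformly equivalent to $\|u\|_{s,k}$, we are done.
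\end{proof}

From here on, the smallness of $h_0$ enters only through \eqref{EqEll} and Proposition~\ref{PropInv}.

\subsection{Conormal bounds}

Let $\chi\in\CIc([0,2x_0))$ equal $1$ on $[0,x_0]$, and define the commuting vector fields
\[
  V=\chi(x)x\pa_x,\quad V'=\chi(x')x'\pa_{x'},\quad W=V+V',\quad T_1=\pa_t+t^{-1}W,\quad T_2=\pa_h+h^{-1}W.
\]
For $x,x'\leq x_0$, the fields $T_1$ and $T_2$ are the derivatives in $t$ and $h$ at fixed $(r,y,r',y')$.

Let $\cD$ be the algebra generated by $r$, $r'$, and the b-differential operators in $z$ or $z'$ which depend smoothly on $(t,h)\in[0,1]\times[0,h_0]$. It contains $L_\tau$, and
\begin{equation}\label{EqComm}
  [T_i,\cD]\subset\cD.
\end{equation}
Indeed, $[V,\Diffb]\subset x\Diffb$, while $x/t=hr$ and $x/h=tr$. Also $T_1r=hr^2(\chi-1)/x$ and $T_2r=tr^2(\chi-1)/x$, where $(\chi-1)/x$ is smooth.

\begin{definition}
The space $\cS^{\beta,\beta'}$ consists of the smooth functions $u(t,h,z,z')$, $z,z'\in X^\circ$, such that $r^{-\beta}(r')^{-\beta'}BT_1^iT_2^ju$ is uniformly bounded in $L^2_\bop(X^2)$ for all $B\in\cD$ and $i,j\in\N_0$. The space $\cK^{\beta,\beta'}$ of functions of $(h,z,z')$ is defined in the same way with $t=1$, so that $r=\kappa$, and without $T_1$.
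\end{definition}

Since $\cD$ contains all powers of $r$ and $r'$, these functions decay rapidly as $r+r'\to\infty$. In particular, the spaces grow when $\beta$ or $\beta'$ decreases. The space $\cS^{\beta,\beta'}$ is preserved by $\cD$ and the $T_i$, and multiplication by $r^\gamma(r')^{\gamma'}$ adds $(\gamma,\gamma')$ to its orders; likewise for $\cK^{\beta,\beta'}$. By Sobolev embedding, the $L^2_\bop$ bounds imply the same bounds in $L^\infty$.

Residual kernels lie in $\cS^{\beta,\beta'}$ whenever $\beta+\beta'<0$. To see this, note that $x$ and $x'$ are comparable on their support. There $W$ is $x$ times a smooth vector field on $X^2_\bop$, so each $T_i$ costs at most a power of $r$.

\begin{prop}\label{PropR}
We have $(A+\tau)^{-1}=Q\kappa^m+R$, where
\begin{equation}\label{EqR}
  t^{-m}R\in\cS^{\alpha,m-\alpha-1}\cap\cS^{\alpha-1,m-\alpha},\qquad L_\tau R=S\kappa^m,\qquad R(A+\tau)=S'.
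\end{equation}
\end{prop}

\begin{proof}
We claim that $L_\tau^{-1}$, acting in $z$, preserves $\cS^{\alpha,\beta'}$. Let $u=L_\tau^{-1}f$, and suppose first that $f$ satisfies only the defining estimates with $i=j=0$. Operators in $z'$ commute with $L_\tau^{-1}$, so Proposition~\ref{PropInv} gives these estimates for $u$ as long as $B$ contains no derivative in $z$. Now $A_mu=f-(L_\tau-A_m)u$, and $L_\tau-A_m$ is a polynomial in $r$ with coefficients in $\Diffb^{m-1}$. All powers of $1+r$ are available as weights, so (B1) for $A_m$ gives the derivatives in $z$ one at a time. Thus $u$ satisfies the estimates with $i=j=0$.

Now let $f\in\cS^{\alpha,\beta'}$. For $t,h>0$, $L_\tau$ is a smooth family of invertible operators between fixed spaces, so $u$ is smooth in $(t,h)$ with values in $x^\alpha(x')^{\beta'}\Hb^\infty(X^2)$. By \eqref{EqComm}, $L_\tau T_1^iT_2^ju$ equals $T_1^iT_2^jf$ plus elements of $\cD$ applied to lower order $T$-derivatives of $u$. The claim follows by induction on $i+j$.

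We used only the form of $L_\tau$ and the uniform bounds for $L_\tau^{-1}$ on the spaces $r^\alpha(1+r)^kL^2_\bop$, $k\in\R$. By duality, the claim also holds for $L_\tau^T$ with $-\alpha$ in place of $\alpha$. Consequently
\[
  L_\tau^{-1}-Q=L_\tau^{-1}S=S'L_\tau^{-1}\in\cS^{\alpha,-\alpha-1}\cap\cS^{\alpha-1,-\alpha}.
\]
Compose on the right with $\kappa^m=t^mr^m$ to get \eqref{EqR}.
\end{proof}

\section{Structure of complex powers}\label{SP}

Let $\ord(\nu)\in\N_0$ be the order of the pole of $I^{-1}$ at $\nu$, see (B3). Define
\begin{align*}
  \cE_\lb&=\Bigl\{(\nu,k)\colon k<\sum_{j\in\N_0,\ \Re\nu-j>\alpha}\ord(\nu-j)\Bigr\},\\
  \cE_\rb&=\Bigl\{(\nu,k)\colon k<\sum_{j\in\N_0,\ \Re\nu-j>m-\alpha}\ord(m-\nu+j)\Bigr\},\\
  \cE_\ff(w)&=(\cE_\lb+\cE_\rb)\extcup(\N_0-mw),\qquad\cE(w)=(\cE_\lb,\cE_\ff(w),\cE_\rb,\N_0).
\end{align*}
The indicial family of $A^T$ is $I(m-\nu)^T$. Thus $\cE_\rb$ is the set $\cE_\lb$ for $A^T$ at weight $m-\alpha$. Let $\gamma_\eps$ be the boundary of the $\eps$-neighborhood of $(-\infty,0]$, oriented clockwise, and let $\lambda^w$ be the principal branch.

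\begin{thm}\label{ThmP}
Let $m\geq1$, and let $A\in\mathrm{Diff}^m_{\mathrm c,\hbar}(X)$ satisfy \eqref{EqHyp}. There are $h_0,\eps>0$ such that the following holds for $0<h\leq h_0$ and $s\in\R$. The operator $A_h-\lambda\colon\Hb^{s,\alpha}\to\Hb^{s-m,\alpha-m}$ is invertible if $\lambda$ is within distance $\eps$ of $(-\infty,0]$, and for $\Re w<0$ the integral
\[
  A_h^w=\frac i{2\pi}\int_{\gamma_\eps}\lambda^w(A_h-\lambda)^{-1}\,\dd\lambda
\]
converges in the operator norm on $\Hb^{s,\alpha-m}$. Its Schwartz kernel extends to an entire function of $w$, and for all $w\in\C$,
\[
  A^w\in\bigl(\tfrac x{x+h}\bigr)^{-mw}\Psi_\ch^{mw}(X)+\Psi_\ch^{-\infty,\cE(w)}(X).
\]
\end{thm}

\begin{rmk}
The hypotheses are those of \cite[Theorem~5.2]{H}. The symbol bound listed separately in \cite[Definition~4.10]{H} is condition (1) for $(h/x)^mA_m+1$. In the notation of that paper, $\cE_\lb\subset\hat E_\lb(\alpha)\subset\check E_\lb(\alpha)$, $\cE_\rb\subset\hat E_\rb(\alpha)+m\subset\check E_\rb(\alpha)+m$, and $\cE_\lb+\cE_\rb\subset\check E_\ff(\alpha)+m$. So each of our index sets is contained in the corresponding one there.
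\end{rmk}

The proof occupies the rest of this section.

\subsection{Reduction to the real axis}

By \eqref{EqR}, $t^{-m}R\in\cS^{\alpha-m,m-\alpha}$. This implies that all b-derivatives of $(x/x')^{m-\alpha}t^{-m}R$ are uniformly bounded in $L^2_\bop(X^2)$. Together with \eqref{EqQ} and $t^m=(1+\tau)^{-1}$, we get
\[
  \|(A+\tau)^{-1}\|_{\Hb^{s,\alpha-m}\to\Hb^{s,\alpha-m}}\leq C_s(1+\tau)^{-1}.
\]
Take $\eps=1/(2C_0)$. For $|\lambda+\tau|\leq\eps$, a Neumann series inverts $A-\lambda\colon\Hb^{m,\alpha}\to\Hb^{0,\alpha-m}$, and (B1) gives invertibility for all $s$. For large $\tau$ the series converges on $\Hb^{s,\alpha-m}$ and shows that $(A-\lambda)^{-1}=O(|\lambda|^{-1})$ there. Hence the integral converges and is holomorphic in $\Re w<0$.

Suppose $f$ is smooth on $[0,\infty)$ and $f^{(k)}=O(\tau^{-\vartheta-k})$ for all $k$, where $\vartheta>0$. Put
\begin{equation}\label{EqM}
  \cM_wf=\frac{(-1)^k}{\Gamma(-w)\Gamma(w+k+1)}\int_0^\infty\tau^{w+k}f^{(k)}(\tau)\,\dd\tau,\qquad k\in\N_0,\quad k>-\Re w-1.
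\end{equation}
This does not depend on $k$ and is holomorphic in $\Re w<\vartheta-1$. Taking $k=0$ and continuing analytically, one finds
\begin{equation}\label{EqMId}
\begin{gathered}
  \cM_w(\tau f)=-\cM_{w+1}f,\qquad\cM_w\bigl(f(c\,\cdot)\bigr)=c^{-w-1}\cM_wf\quad(c>0),\\
  \cM_w(c+\tau)^{-l-1}=(-1)^l\tbinom wlc^{w-l}\quad(c\notin(-\infty,0]).
\end{gathered}
\end{equation}
For $-1<\Re w<0$, collapsing $\gamma_\eps$ onto the negative axis gives $A^w=\cM_w(A+\tau)^{-1}$. By holomorphy, for all $\Re w<0$,
\[
  A^w=B_w+C_w,\qquad B_w=\cM_w(Q\kappa^m),\qquad C_w=\cM_wR.
\]
We show that both kernels are entire in $w$ and lie in the required spaces.

\subsection{The diagonal singularity}

\begin{lemma}\label{LemB}
The kernel $B_w$ extends to an entire function of $w$, and $B_w\in(\frac x{x+h})^{-mw}\Psi_\ch^{mw}(X)$.
\end{lemma}

\begin{proof}
By \eqref{EqMId}, a term $\varphi\Op(q)$ of $Q$ contributes $\kappa^{-mw}(x'/x)^m\varphi\Op(q^{(w)})$ to $B_w$, where $q^{(w)}=\cM_wq$ and $\cM_w$ now acts in $\mu$. By \eqref{Eqq},
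\begin{equation}\label{Eqqw}
  q^{(w)}=\sum_{j<N}\sum_l(-1)^l\tbinom wlp_{jl}\,(1+a)^{w-l}+\cM_w\Bigl(q-\sum_{j<N}q_j\Bigr).
\end{equation}
Substitute $\mu=(1+|\zeta|+\kappa)^m\tilde\mu$ in \eqref{EqM}. This shows that the last term is holomorphic in $m\Re w<N$, with values in joint symbols in $(\zeta,\kappa)$ of order $m\Re w-N$. Since $N$ is arbitrary, \eqref{Eqqw} gives the continuation.

Now put $\zeta=\xi/\hat h$, and note that $\kappa=(1-\hat h)/\hat h$ and $\kappa^{-mw}=(\frac x{x+h})^{-mw}\hat h^{mw}$. We obtain $(\frac x{x+h})^{-mw}$ times a kernel of the form \eqref{EqSmall}, with symbol $p=\hat h^{mw}q^{(w)}(\xi/\hat h,(1-\hat h)/\hat h)$.

The $(j,l)$ term of $p$ is a polynomial in $(\xi,\hat h)$, of degree at most $ml-j$ in $\xi$, times $(\hat h^m+a(\xi,1-\hat h))^{w-l}$. The base of this power avoids $(-\infty,0]$ and is bounded below by $c(1+|\xi|)^m$, by \eqref{EqEll}. So the term is smooth in $\hat h\in[0,1]$ with values in classical symbols of order $mw-j$. Since $1+|\zeta|+\kappa=(1+|\xi|)/\hat h$, the derivatives $\pa_{\hat h}^k\pa_\xi^\gamma$ of the remainder are $O(\hat h^{N-k}(1+|\xi|)^{m\Re w-N-|\gamma|})$, and likewise after differentiation in $(h,z)$. Letting $N$ grow, we see that $p$ is smooth with values in classical symbols of order $mw$.
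\end{proof}

\subsection{The recursion and the side faces}

For $M\in\N_0$ let $c_M(\nu)=\nu(\nu-1)\cdots(\nu-M+1)$, with $c_0=1$.

\begin{lemma}\label{LemC}
The function $C_w$ is entire in $w$. For each $w$, and all sufficiently large $\gamma$ and $M$,
\[
  C_w\in\cK^{\alpha,m-\alpha-\gamma}\cap\cK^{\alpha-\gamma,m-\alpha-1},\qquad c_M(W+mw)C_w\in\cK^{\alpha,m-\alpha-1}.
\]
\end{lemma}

\begin{proof}
Split $R$ by a partition of unity in $t$. The part supported in $t\geq\frac13$ is a smooth, compactly supported function of $\tau\in[0,\infty)$ with values in $\cK^{\alpha,m-\alpha-1}$. Its image under $\cM_w$ is entire with values in this space, which is preserved by $W$.

For the part supported in $t\leq\frac23$ we may take $k=0$ in \eqref{EqM}. As $\tau=t^{-m}-1$, its image under $\cM_w$ is $J_{-mw}(F)$, where
\[
  J_\theta(F)=\int_0^1t^\theta F\,\frac{\dd t}t,
\]
and $F\in\cS^{\alpha,m-\alpha-1}$ is entire in $w$ and vanishes near $t=1$. If $F\in\cS^{\beta,\beta'}$, then each seminorm of $F(t)$ in $\cK^{\beta,\beta'}$ is $O(t^{-\beta-\beta'})$, because $\kappa=tr$. Hence $J_\theta(F)$ is holomorphic in $\Re\theta>\beta+\beta'$ with values in $\cK^{\beta,\beta'}$. Lowering $\beta$ or $\beta'$ proves the holomorphy and the first inclusion.

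At a fixed point of $(X^\circ)^2$ we have $F=O(t^\infty)$. Since $tT_1=t\pa_t+W$, integration by parts gives $(W-\theta)J_\theta(F)=J_{\theta+1}(T_1F)$. Therefore
\[
  c_M(W+mw)J_{-mw}(F)=J_{M-mw}(T_1^MF),
\]
and this lies in $\cK^{\alpha,m-\alpha-1}$ for large $M$.
\end{proof}

Apply $\cM_w$ to the two equations in \eqref{EqR}. By \eqref{EqMId},
\begin{equation}\label{EqRec}
  \kappa^mAC_w=\kappa^mC_{w+1}+S_w,\qquad(\kappa')^mA^TC_w=(\kappa')^mC_{w+1}+S'_w,
\end{equation}
where $A$ acts in $z$ and $A^T$ acts in $z'$. Both $S_w=(\kappa')^m\cM_wS$ and $S_w'=(\kappa')^m\cM_wS'$ are $\kappa^{-mw}$ times a smooth function of $(h,z,z',\kappa)\in[0,h_0]\times X^2_\bop\times[0,\infty)$, on whose support $|\log(x/x')|$ is bounded. Note that \eqref{EqRec} and the inclusion in \eqref{EqR} are invariant under the substitution
\begin{equation}\label{EqSym}
  z\leftrightarrow z',\qquad A\to A^T,\qquad\alpha\to m-\alpha.
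\end{equation}

Define polynomials
\[
  p_N(\nu)=\prod_{\alpha<\Re\nu_0\leq\alpha+N}(\nu-\nu_0)^{\ord(\nu_0)},\qquad b_0=1,\qquad b_N(\nu)=p_N(\nu)\,b_{N-1}(\nu-1).
\]
Then $b_N(\nu)=\prod_{j=0}^{N-1}p_{N-j}(\nu-j)$ is subordinate to $\cE_\lb$, in the sense of Appendix~\ref{SB}.

\begin{prop}\label{PropSide}
For all $N\in\N_0$ and $w\in\C$:
\begin{enumerate}
\item[(a)] $b_N(V)C_w\in\cK^{\alpha+N,\beta'}$ for some $\beta'$;
\item[(b)] $b_N(V)c_M(W+mw)C_w\in\cK^{\alpha+N,m-\alpha-1}$ for all sufficiently large $M$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $N$, for all $w$ at once. The case $N=0$ is Lemma~\ref{LemC}. In the inductive step, take $M=0$ and $\beta'$ sufficiently negative for (a), and take $M$ sufficiently large and $\beta'=m-\alpha-1$ for (b). The first order of $\cK$ matters only for small $\kappa$, so we work in a region $\kappa\leq c$ so small that $x\leq x_0$ there, and $x'\leq x_0$ on $\supp S_w$. In this region $V=\kappa\pa_\kappa$.

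The coefficients of $\kappa^mA$ are smooth in $(h,\kappa,y)$, since $x=h\kappa$. Taylor expansion in $\kappa$ turns \eqref{EqRec} into
\begin{equation}\label{EqTaylor}
  I(V)C_w=S_w+\kappa^mC_{w+1}-\sum_{i=1}^{K-1}\kappa^iP_iC_w-\kappa^K\tilde P_KC_w.
\end{equation}
Here $P_i$ and $\tilde P_K$ are b-differential operators with smooth coefficients, and those of $P_i$ do not depend on $\kappa$. Choose $K\geq N+\gamma$, with $\gamma$ as in Lemma~\ref{LemC}. Apply
\[
  \Pi=b_{N-1}(V-1)\,c_M(W+mw),
\]
which commutes with $I(V)$ and the $P_i$. We claim that each term on the right of \eqref{EqTaylor} is mapped into $\cK^{\alpha+N,\beta'}$.

For the last term, this holds because $C_w\in\cK^{\alpha-\gamma,m-\alpha-1}$. In the coordinates $(h,\kappa,\kappa'/\kappa,y,y')$ we have $W=\kappa\pa_\kappa$, so $c_M(W+mw)S_w$ is $\kappa^{M-mw}$ times a smooth function. It lies in $\cK^{\alpha+N,\beta'}$ once $\alpha+N+\beta'<M-m\Re w$. For the other terms we use
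\[
  \Pi\,\kappa^i=\kappa^i\,b_{N-1}(V+i-1)\,c_M(W+mw+i),\qquad i\geq1.
\]
The polynomial $b_{N-1}(\nu+i-1)$ is divisible by $b_{\max(N-i,0)}(\nu)$, and for $M\geq i$ the polynomial $c_M(\nu+i)$ is divisible by $c_{M-i}(\nu)$. So the inductive hypothesis applies to $\Pi\kappa^iP_iC_w$. It also applies to $\Pi\kappa^mC_{w+1}$, since for $i=m$ we have $W+mw+i=W+m(w+1)$. The factor $\kappa^i$ restores the order $\alpha+N$, which proves the claim.

Thus $v=\Pi C_w\in\cK^{\alpha,\beta'}$ satisfies $I(V)v\in\cK^{\alpha+N,\beta'}$. The same holds after multiplying $v$ by a cutoff in $\kappa$. The vector field $T_2$ and all operators in $z'$ commute with $I(V)$. So we may apply Lemma~\ref{LemMellin} to the corresponding derivatives of $v$, with $(h,z')$ as parameters, and integrate in $z'$. This gives $p_N(V)v\in\cK^{\alpha+N,\beta'}$. Since $p_N(V)\Pi=b_N(V)c_M(W+mw)$, the induction is complete.
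\end{proof}

By \eqref{EqSym}, there are polynomials $b'_N$ subordinate to $\cE_\rb$ such that, for some $\beta$ and all large $M$,
\begin{equation}\label{EqRight}
  b'_N(V')C_w\in\cK^{\beta,m-\alpha+N},\qquad b'_N(V')c_M(W+mw)C_w\in\cK^{\alpha-1,m-\alpha+N}.
\end{equation}

\subsection{The front face}

\begin{lemma}\label{LemIdeal}
Let $b,b'$ be polynomials subordinate to index sets $\cF,\cF'$. There is a polynomial $d$ subordinate to $\cF+\cF'$ such that $d(\nu+\nu')$ lies in the ideal generated by $b(\nu)$ and $b'(\nu')$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\C[\nu,\nu']/(b(\nu),b'(\nu'))$ is the product of the rings $\C[\nu,\nu']/((\nu-\nu_0)^k,(\nu'-\nu_0')^{k'})$, where $\nu_0$ and $\nu_0'$ run over the roots of $b$ and $b'$, with multiplicities $k$ and $k'$. In this ring $(\nu+\nu'-\nu_0-\nu_0')^{k+k'-1}=0$ by the binomial theorem. Let $d$ be the least common multiple of the polynomials $(\,\cdot-\nu_0-\nu_0')^{k+k'-1}$.
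\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ThmP}]
Apply the lemma to $b_N,b_N'$ and substitute $V,V'$ for $\nu,\nu'$. For large $M$, put $d_N(\nu)=d(\nu)c_M(\nu+mw)$. This is subordinate to $\cE_\ff(w)$, since multiplicities add. By Proposition~\ref{PropSide}(b) and \eqref{EqRight},
\begin{equation}\label{EqFront}
  d_N(W)C_w\in\cK^{\alpha+N,m-\alpha-1}+\cK^{\alpha-1,m-\alpha+N}.
\end{equation}

We now read off the structure of $C_w$ on $[[0,h_0]\times X^2_\bop;\{0\}\times\ff_\bop]$. By \eqref{EqSym}, it suffices to consider $x\leq2x'$.

For small $\kappa'$, the coordinates are $s=\kappa/\kappa'$, $\rho=\kappa'$, $h$, $y$ and $y'$. The first three define $\lb$, $\ff$ and $\tface$, and $V=s\pa_s$, $W=\rho\pa_\rho$, $T_2=\pa_h$. In the notation of Appendix~\ref{SB}, with $(h,y,y')$ as smooth parameters, Lemma~\ref{LemC}, Proposition~\ref{PropSide}(a) and \eqref{EqFront} give
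\[
  C_w=O(s^\alpha\rho^{-C}),\quad b_N(s\pa_s)C_w=O(s^{\alpha+N}\rho^{-C_N}),\quad d_N(\rho\pa_\rho)C_w=O(s^{\alpha-1}\rho^{N+m-2}).
\]
By Lemma~\ref{LemPhg}, $C_w$ is polyhomogeneous here with index sets $\cE_\lb$ and $\cE_\ff(w)$, and it is smooth at $\tface$.

The region $\kappa'\geq c>0$ does not meet $\ff$. There $s$, $x'$ and $1/\kappa'$ define $\lb$, $\tface$ and the lift of $\{h=0\}$. Any smooth vector field tangent to $\lb$ is a combination of $T_2$ and b-vector fields on $X^2$, with coefficients growing at most polynomially in $\kappa'$. Since elements of $\cK$ decay rapidly in $\kappa'$, the function $C_w$ is smooth at $\tface$ and vanishes to infinite order at the lift of $\{h=0\}$. Its expansion at $\lb$, whose coefficients have the same properties, follows from Proposition~\ref{PropSide}(a) and \eqref{EqODE}.

The lift of $C_w$ to $X^2_\ch$ therefore vanishes to infinite order at $\sface$ and $\dface$, and $C_w\in\Psi_\ch^{-\infty,\cE(w)}(X)$. Together with Lemma~\ref{LemB}, this proves the theorem.
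\end{proof}

\section{Application to semiclassical conic Laplacians}\label{SL}

Let $(X,g)$ be as in the introduction, and let $A=h^2\Delta_g+1$. Then $m=2$, $A_2=x^2\Delta_g$, $A_1=0$, $A_0=1$, and
\[
  I(\nu)=-\nu^2-(n-2)\nu+\Delta_{g_Y(0)}.
\]
The poles of $I^{-1}$ are simple and lie at $-\frac{n-2}2\pm\bigl((\frac{n-2}2)^2+\lambda_j\bigr)^{1/2}$, where $\lambda_j\geq0$ are the eigenvalues of $\Delta_{g_Y(0)}$. We take $\alpha=1-\frac n2$. The smallest exponents in $\cE_\lb$ and $\cE_\rb$ are then $0$ and $n$.

\begin{thm}\label{ThmL}
Let $n\geq3$ and $w\in\C$. Define $(h^2\Delta_g+1)^w$ by the spectral theorem for the Friedrichs extension, and restrict it to $\CIc(X^\circ)$. Its Schwartz kernel, for $h\in(0,1)$, lies in $(\frac x{x+h})^{-2w}\Psi_\ch^{2w}(X)+\Psi_\ch^{-\infty,\cE(w)}(X)$.
\end{thm}

\begin{proof}
Here $(h/x)^2A_2+1=A$, so \eqref{EqHyp} concerns only $A+\tau$. We have $a=|\zeta|^2+\kappa^2$, which gives condition (1) of Definition~\ref{DefEll} and also \eqref{EqEll} for all $h$. Condition (2) holds as $n\geq3$. The model operator is $\Delta_{g_0}+1+\tau$, where $g_0=\dd r^2+r^2g_Y(0)$. By Hardy's inequality $\|r^{-1}u\|\leq\frac2{n-2}\|\pa_ru\|$ in $L^2(\dd g_0)$, its form domain is $\Hbsc^{1,\alpha}$. The dual of this space with respect to $L^2(\dd g_0)$ is $\Hbsc^{-1,\alpha-2}$, so condition (3) follows from the Lax--Milgram lemma.

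In the same way, for each $\eta>0$ the Friedrichs form domain of $\eta^2\Delta_g+1$ is $\Hb^{1,\alpha}$, and $\eta^2\Delta_g+1\colon\Hb^{1,\alpha}\to\Hb^{-1,\alpha-2}$ is invertible. In particular, the resolvent of \S\ref{SR} agrees with the Friedrichs resolvent on $L^2(\dd g)$. Moreover, $L_\tau=x^2\Delta_g+r^2$ and the norms $\|\cdot\|_{s,k}$ depend only on $\eta=th$. Proposition~\ref{PropInv} bounds $L_\tau^{-1}$ for $\eta\leq h_0$, and (B1) and compactness bound it for $h_0\leq\eta\leq1$. So Theorem~\ref{ThmP} holds with $h_0=1$.

Finally, $u\in\CIc(X^\circ)$ lies in the domain of every power of $A_h$, so the spectrally defined $A_h^wu$ is entire in $w$. For $-1<\Re w<0$ it equals $\cM_w(A_h+\tau)^{-1}u$, by \eqref{EqMId} and the spectral theorem. Hence its kernel is $B_w+C_w$ for all $w$.
\end{proof}

\begin{rmk}
The leading order of $\cE_\ff(w)$ is $\min(-2\Re w,n)$, and there is no logarithm at this order if $\Re w>-\frac n2$. In \cite[Theorem~6.1]{H} this refinement is obtained by a further argument with the composition formula.
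\end{rmk}

\appendix
\section{Review of b-analysis}\label{SB}

We quote three standard facts.
\begin{itemize}
\item[(B1)] If $P\in\Diffb^m(X)$ is elliptic, $u\in\Hb^{s',\beta}$ and $Pu\in\Hb^{s-m,\beta}$, then $u\in\Hb^{s,\beta}$, with norm bounded in terms of these two norms. This is interior elliptic regularity on unit balls in the coordinates $Z$. It therefore holds uniformly for compact families of operators, and for weights whose logarithms have uniformly bounded b-derivatives of every positive order. Invertibility of $P\colon\Hb^{s,\beta}\to\Hb^{s-m,\beta}$ does not depend on $s$. The same is true of $N_\tface(A)\colon\Hbsc^{s,\alpha}\to\Hbsc^{s-m,\alpha-m}$ under condition (1) of Definition~\ref{DefEll}. See \cite{M2,M3}.
\item[(B2)] An operator on $\R^n$ with amplitude in $S^0_{1,0}$, uniformly in the base variables and supported in $|Z-Z'|\leq C$, is bounded on each $H^s(\R^n)$. Its norm is bounded by finitely many seminorms of the amplitude \cite[\S18.1]{Ho}.
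\item[(B3)] If $I(\nu)$ is the indicial family of an elliptic b-differential operator, then $I(\nu)^{-1}$ is meromorphic. In each vertical strip it has finitely many poles, and it is uniformly bounded on $H^s(Y)$ for large $|\Im\nu|$ \cite[Chapter~5]{M2}.
\end{itemize}

\begin{lemma}\label{LemMellin}
Let $I$, $\alpha$ and $p_N$ be as in \S\ref{SP}. Suppose that $v\in\kappa^\alpha\Hb^\infty([0,\infty)\times Y)$ is supported in $\kappa\leq c$, and that $f=I(\kappa\pa_\kappa)v\in\kappa^{\alpha+N}\Hb^\infty$. Then $p_N(\kappa\pa_\kappa)v\in\kappa^{\alpha+N}\Hb^\infty$, and each of its seminorms is bounded by a seminorm of $f$.
\end{lemma}

\begin{proof}
Let $\hat v(\nu)=\int\kappa^{-\nu}v\,\frac{\dd\kappa}\kappa$. On $\Re\nu=\alpha$ we have $p_N\hat v=(p_NI^{-1})\hat f$. By (B3), $p_NI^{-1}$ is holomorphic and polynomially bounded on the closed strip $\alpha\leq\Re\nu\leq\alpha+N$. The transform $\hat f$ is holomorphic in $\Re\nu<\alpha+N$. It is uniformly square integrable on the vertical lines of the strip, with any polynomial weight and with values in any $H^s(Y)$. Shift the contour to $\Re\nu=\alpha+N$ and use Plancherel's theorem.
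\end{proof}

An index set $\cF\subset\C\times\N_0$ lists the terms $\rho^\nu\log^k\rho$ allowed in an expansion; $\N_0-mw$ stands for $\{(j-mw,0)\colon j\in\N_0\}$. Sums of index sets are taken componentwise, and
\[
  \cF\extcup\cF'=\cF\cup\cF'\cup\{(\nu,k+k'+1)\colon(\nu,k)\in\cF,\ (\nu,k')\in\cF'\}.
\]
A nonzero polynomial is \emph{subordinate} to $\cF$ if $(\nu,k-1)\in\cF$ for each of its roots $\nu$, where $k$ is the multiplicity. For functions of $s,\rho\in(0,1]$ and of further smooth parameters, $u=O(s^\beta\rho^\gamma)$ means that this bound holds for all derivatives of $u$ along $s\pa_s$, $\rho\pa_\rho$ and the parameters.

Let $u(\rho)$ take values in a Fr\'echet space, let $d$ be subordinate to $\cF$, and suppose that no exponent of $\cF$ has real part $N$. Integrating the linear factors of $d(\rho\pa_\rho)$ one at a time shows that
\begin{equation}\label{EqODE}
  d(\rho\pa_\rho)u=O(\rho^N)\quad\Longrightarrow\quad u=\sum_{(\nu,k)\in\cF,\ \Re\nu<N}u_{\nu,k}\,\rho^\nu\log^k\rho+O(\rho^N),
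\end{equation}
with coefficients in the same space.

\begin{lemma}\label{LemPhg}
Let $\cE,\cF$ be index sets and let $u=O((s\rho)^{-C})$, where $C\geq0$. Suppose that for each $N$ there are $C_N\geq0$ and polynomials $b,d$ subordinate to $\cE,\cF$ with
\[
  b(s\pa_s)u=O(s^N\rho^{-C_N}),\qquad d(\rho\pa_\rho)u=O(s^{-C}\rho^N).
\]
Then $u$ is polyhomogeneous, with index sets $\cE$ at $s=0$ and $\cF$ at $\rho=0$.
\end{lemma}

\begin{proof}
Fix $N>0$ which is not the real part of an exponent of $\cE$ or $\cF$. Choose first $b$ with $bu=O(s^{2N+C}\rho^{-C'})$, and then $d$ with $du=O(s^{-C}\rho^{2N+C'})$. The function $bdu$ satisfies both bounds, hence also their geometric mean $O(s^N\rho^N)$.

By \eqref{EqODE}, $u=\sum u_{\nu,k}(s)\rho^\nu\log^k\rho+\tilde u$ with $\tilde u=O(s^{-C}\rho^N)$. We can also apply \eqref{EqODE} to $bu$, with values in the space of functions which are $O(s^N)$. By uniqueness of expansions, $bu_{\nu,k}=O(s^N)$ and $b\tilde u=O(s^N\rho^N)$. Now apply \eqref{EqODE} in the variable $s$ to each $u_{\nu,k}$, and to $\tilde u$ with values in the space of functions which are $O(\rho^N)$. This yields the joint expansion of $u$ to order $N$ in both variables.
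\end{proof}

\end{document}
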